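\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbf Z}}
\def\N{{\mathbf N}}
\def\F{{\mathbf F}}
\def\C{{\mathcal C}}
\def\A{{\mathcal A}}
\def\T{{\mathcal T}}
\def\st{{\mathfrak{st}}}
\def\Map{\operatorname{Map}}
\def\ra{\rightarrow}

\begin{document}

\title{Undecidability of cellular and acyclic classes of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cellular and acyclic classes of finite simply connected CW-complexes admit no effective classification. For a non-contractible finite $p$-torsion complex $X$, the finite simply connected $X$-cellular complexes can be recognized by an algorithm if and only if the reduced mod $p$ $K$-theory of $X$ is non-zero. At every prime and in every chromatic type at least two, all countable partial orders embed in the cellular and acyclic relations, and the acyclic relation is a universal recursively enumerable preorder.
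\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classification problem for cellular and acyclic classes of finite CW-complexes. A space $Y$ is \emph{$X$-cellular}, written $Y\gg X$, if it can be assembled from $X$ by repeatedly forming pointed homotopy colimits. It is \emph{$X$-acyclic}, written $Y>X$, if $\Map_*(Y,Z)$ is contractible whenever $\Map_*(X,Z)$ is. The corresponding classes of spaces are denoted by $\C(X)\subset\A(X)$. The problem is to describe these relations when $X$ and $Y$ are finite. We consider simply connected complexes, so that the unsolvable problems of group theory cannot enter through the fundamental group.

Both relations go back to Dror Farjoun (\cite{Far}) and Bousfield (\cite{Bou}), and in several neighbouring situations acyclicity has a simple description. For finite chain complexes over a commutative Noetherian ring it is read off from the supports of the homology modules, by work of Stanley (\cite{Sta}) and Kiessling (\cite{Kie}). For finite $p$-torsion \emph{suspensions}, Bousfield deduced from the theorems of Hopkins and Smith (\cite{HS}) that it depends on two integers, the connectivity and the chromatic type. Kiessling gives the lack of a classification of cellular classes of finite CW-complexes as a reason for turning to chain complexes. We prove that no effective classification exists.

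Our first goal is to find out which cellular classes can be recognized. Let $X$ be a non-contractible finite $p$-torsion complex. We show (see Corollary \ref{cor:dichotomy}) that an algorithm deciding whether $Y\gg X$ exists if and only if $X$ has type $1$, that is, non-zero reduced mod $p$ $K$-theory. If $X$ is a suspension, the same holds for $Y>X$. For example both questions are undecidable when $X$ is the cofiber of a suspended Adams map, a complex with four cells. In contrast, homotopy equivalence of finite $p$-torsion complexes is decidable (\cite{Bro}). The proof also shows, for each $n\geq1$, that one cannot decide whether a finite simply connected complex has trivial $v_n$-periodic homotopy groups, or whether its loop space is $K(n)$-acyclic (Corollary \ref{cor:periodic}).

Our second goal is to measure how complicated the two relations are. Fix a prime and a type at least $2$. The main result, Theorem \ref{theorem:main}, provides finite complexes of this type, all with the same connectivity and of bounded dimension, whose suspensions all generate one and the same cellular class. Among these complexes every countable partial order occurs, for $\gg$ and $>$ simultaneously (Corollary \ref{cor:posets}). Moreover every recursively enumerable preorder reduces computably to $>$ (Corollary \ref{cor:universal}). This is the largest possible complexity, since $>$ is itself recursively enumerable. The restriction on the type is necessary: in type $1$ the acyclic classes form a chain (Proposition \ref{prop:typeone}).

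The link with algebra is a Lie ring of $v_n$-periodic homotopy classes. A system of equations expressing each variable as a sum of brackets can be realized by a finite complex of type $n+1$. To obtain this type we use exactly one equation for each variable, so we cannot directly impose further relations. Lemma \ref{lemma:relations} shows how such a system can nevertheless impose arbitrary relations modulo the center. This lets us encode any finitely presented $\F_p$-algebra. To exclude unwanted relations $Y>X$ we use the recursion theorem, which reduces the task to a single kind of test space, the classifying space of the automorphisms of a wedge of Morava $K$-theories.

The closest earlier work is that of Langsetmo and Stanley (\cite{LS}). They added to the Adams map terms which vanish after one suspension, and obtained spaces whose acyclic class differs from that of the cofiber of the Adams map although the classes agree after suspension. The idea of perturbing a periodic self-map in this way is theirs. The use of Lie algebras is suggested by the work of Heuts (\cite{Heu}), though we do not need his results. A recent comparison of periodic homotopy with periodic homology is \cite{BHS}. Other undecidable problems about simply connected complexes are found in \cite{Ani} and \cite{CKM}. They come from Hilbert's tenth problem and use homotopy classes of infinite order, whereas our complexes have finite homotopy groups. Our use of the recursion theorem is modelled on universality proofs in logic, such as those of Montagna and Sorbi (\cite{MS}).

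\section{Notation and Conventions}

Spaces are pointed and have the homotopy type of CW-complexes. Except for mapping spaces and loop spaces, they are connected. Homology theories are reduced. When a finite complex is the input or output of an algorithm, it is given as a finite simplicial complex.

Throughout, $p$ is a prime and $K(n)$ is Morava $K$-theory at $p$. A space is \emph{$p$-torsion} if it is simply connected and all its integral homology classes have $p$-power order. The \emph{type} of a non-contractible finite $p$-torsion complex $X$ is the least $n$ with $K(n)_*X\neq0$. It is at least $1$.

By a \emph{Lie ring} we mean an abelian group with a biadditive bracket such that
\[
[a,b]=-[b,a],\qquad [[a,b],c]=[a,[b,c]]-[b,[a,c]].
\]
We do not require $[a,a]=0$. Other rings and algebras are associative and unital, but need not be commutative. The zero ring is allowed.

We abbreviate ``recursively enumerable'' to r.e. For a finite binary word $\sigma$, the \emph{cylinder} $[\sigma]$ is the set of sequences in the Cantor set $2^{\N}$ which begin with $\sigma$. A clopen set is the disjoint union of the finitely many maximal cylinders that it contains, and is specified by listing them. Let $S_m\subset 2^{\N}$ be the set of sequences having no initial segment in the $m$-th r.e.\ set of words. The sets $S_m$ are called \emph{effectively closed}. They are exactly the intersections of computable decreasing sequences of clopen sets, and an index $m$ can be computed from a program for such a sequence. By Kleene's recursion theorem (\cite[Chapter 11]{Rog}), for every computable $g:\N\ra\N$ there is an $m$ with $S_m=S_{g(m)}$.

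\section{A periodic Lie ring} \label{section:lie}

In this section we fix $n\geq1$ and construct a finite complex $W$ of type $n+1$, together with a functor $\Lambda$ from spaces to Lie rings.

Choose a finite $p$-local spectrum $M$ of type $n$ with a multiplication $\mu$ which is unital, associative and commutative up to homotopy (\cite{Dev}, \cite{Bur}). For $n=1$ and $p\geq5$ the mod $p$ Moore spectrum will do. By \cite{HS}, $M$ has a $v_n$-self map $f$, and any map between finite spectra with $v_n$-self maps commutes with suitable powers of them. After replacing $f$ by a power we thus have $f\mu=\mu(f\wedge1)$, so $f$ is multiplication by an element $u\in\pi_bM$. Let the Spanier--Whitehead dual $DM$ have its cells in dimensions between $-c$ and $c$. Taking a further power we arrange that $b$ is even and $b\geq3c+10$. Put $d=2b$.

By the Freudenthal theorem, $\Sigma^dDM$ is the suspension spectrum of a finite complex $V_1$ with cells in dimensions between $d-c$ and $d+c$, and the dual of $f$ comes from a map $\Sigma^bV_1\ra V_1$. Both the complex and the map can be taken to be suspensions. Put $V_k=\Sigma^{(k-1)d}V_1$. Iterating the map twice gives $v:V_2\ra V_1$, dual to multiplication by $u^2$. We also write $v$ for its suspensions $V_{k+1}\ra V_k$.

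\begin{definition}
Let $W$ be the cofiber of $v:V_2\ra V_1$.
\end{definition}

The complex $W$ is a finite $p$-torsion suspension of type $n+1$. By increasing $b$ we can make it as highly connected as we like.

The dual of $\mu$ desuspends to maps $\Delta:V_{k+l}\ra V_k\wedge V_l$ for $k,l\geq1$. Up to homotopy they are coassociative and cocommutative, and they satisfy
\[
\Delta v=(v\wedge1)\Delta=(1\wedge v)\Delta\;:\;V_{k+l+1}\ra V_k\wedge V_l.
\]
Indeed all these identities hold stably, without signs since $d$ is even, and all the sets of homotopy classes involved are in the stable range.

For a space $Z$ let $\Lambda_k(Z)$ be the abelian group $[V_k,\Omega Z]=[\Sigma V_k,Z]$. Composing the external Samelson product with $\Delta$ gives brackets $\Lambda_k(Z)\times\Lambda_l(Z)\ra\Lambda_{k+l}(Z)$. External Samelson products of maps defined on suspensions are biadditive, and they satisfy antisymmetry and the Jacobi identity up to the evident permutations of smash factors (\cite[Chapter 6]{Nei}). By the properties of $\Delta$, our brackets therefore satisfy the identities of a Lie ring. Writing $va$ for $a\circ v$, we also have $v[a,a']=[va,a']=[a,va']$. Hence
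\[
\Lambda(Z)=\operatorname{colim}\big(\Lambda_1(Z)\xrightarrow{v}\Lambda_2(Z)\xrightarrow{v}\cdots\big)
\]
is a Lie ring, natural in $Z$. It is one of the $v_n$-periodic homotopy groups of $Z$ with coefficients in $V_1$.

A space $Z$ is called \emph{$X$-null} if $\Map_*(X,Z)$ is contractible.

\begin{lemma} \label{lemma:periodic}
If $Z$ is $\Sigma W$-null, then $v^*:[\Sigma^jV_1,Z]\ra[\Sigma^jV_2,Z]$ is bijective for $j\geq2$, and all the maps $\Lambda_k(Z)\ra\Lambda(Z)$ are injective. If $Z$ is $W$-null, they are bijective.
\end{lemma}
\begin{proof}
For $j\geq1$ the homomorphism $v^*$ lies in the exact sequence
\[
[\Sigma^jW,Z]\ra[\Sigma^jV_1,Z]\xrightarrow{v^*}[\Sigma^jV_2,Z]\ra[\Sigma^{j-1}W,Z].
\]
The map $\Lambda_k(Z)\ra\Lambda_{k+1}(Z)$ is the case $j=1+(k-1)d$.
\end{proof}

The following proposition supplies our test spaces.

\begin{proposition} \label{prop:test}
Let $B$ be a non-zero $\F_p$-algebra. There is a space $Z$ such that:
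\begin{enumerate}
\item $Z$ is $\Sigma T$-null for every connected $K(n)$-acyclic space $T$. In particular $Z$ is $W$-null.
\item $\Lambda(Z)$ is the commutator Lie ring of a non-zero ring which receives a unital homomorphism from $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N$ be a wedge of copies of the spectrum $K(n)$, indexed by an $\F_p$-basis of $B$. Let $A=F(N,N)$ be its endomorphism spectrum and let $Z$ be the classifying space of the monoid of self-equivalences of $N$. Then $\Omega Z$ is the union of the invertible components of $\Omega^\infty A$, based at $1$. For connected $T$, subtracting $1$ identifies $\Map_*(T,\Omega Z)$ with the space of maps of spectra $T\wedge N\ra N$. This proves (1).

Let $T$ and $T'$ be suspensions, and consider maps $1+a:T\ra\Omega Z$ and $1+a':T'\ra\Omega Z$. The reduced diagonal of a suspension is null. So in the unreduced $A$-cohomology ring of $T\times T'$, a product vanishes as soon as it has two reduced factors coming from $T$, or two coming from $T'$. It follows that $1+a\mapsto a$ is additive, and that
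\[
(1+a)(1+a')(1+a)^{-1}(1+a')^{-1}=1+aa'-a'a.
\]
The cohomology of $T\wedge T'$ injects into that of $T\times T'$, so this formula computes the Samelson product. Since $M$ is homotopy commutative, we obtain isomorphisms
\[
\Lambda_k(Z)\cong[\Sigma^{kd}DM,A]=\pi_{kd}(A\wedge M)
\]
which take the bracket to the commutator in the ring $\pi_*(A\wedge M)$, and $v$ to multiplication by the central element $u^2$. Now $A\wedge M\simeq F(N,N\wedge M)$, and $N\wedge M$ is a non-trivial wedge of suspensions of $K(n)$ on which $u$ acts invertibly. Therefore $\pi_*(A\wedge M)$ is a non-zero ring in which $u$ is a unit. Dividing $\Lambda_k(Z)$ by $u^{2k}$ identifies $\Lambda(Z)$ with the commutator Lie ring of $\pi_0(A\wedge M)$.

The identity of $K(n)$ has order $p$, so column-finite matrices over $\F_p$ act on $N$ up to homotopy. The regular representation of $B$ thus gives unital homomorphisms $B\ra\pi_0A\ra\pi_0(A\wedge M)$.
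\end{proof}

\section{Cellular and Acyclic Classes} \label{section:classes}

We recall some general facts from \cite{Far}. The relations $\gg$ and $>$ are transitive, the first implies the second, and $\Sigma X\gg X$. The classes $\C(X)$ and $\A(X)$ are closed under wedges and retracts. If the base and the fiber of a fibration belong to $\A(X)$, so does the total space.

Every space $Y$ has a universal map $Y\ra P_XY$ to an $X$-null space, and $Y>X$ if and only if $P_XY$ is contractible. If the universal map is null-homotopic then so is the identity of $P_XY$. Consequently
\begin{equation} \label{eq:null}
Y>X\iff\text{every map from $Y$ to an $X$-null space is null-homotopic.}
\end{equation}

We need two deeper results. The first follows from Chach\'olski's description of the $X$-cellular approximation of $Y$ as the fiber of $Y\ra P_{\Sigma X}C$, where $C$ is the cofiber of the evaluation $\bigvee_{[X,Y]}X\ra Y$.

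\begin{theorem}[{\cite[Section 20]{Cha}}] \label{theorem:cha}
$Y\gg X$ if and only if there is a map from a wedge of copies of $X$ to $Y$ whose cofiber is $\Sigma X$-acyclic. In particular $Y>\Sigma X$ implies $Y\gg X$.
\end{theorem}

\begin{theorem}[{\cite[Section 9]{Bou}}] \label{theorem:bou}
For non-contractible finite $p$-torsion complexes, $\Sigma Y>\Sigma X$ if and only if the type and the connectivity of $Y$ are at least those of $X$.
\end{theorem}

When a relation $Y>X$ holds between finite complexes, it has a finite certificate:

\begin{lemma} \label{lemma:re}
The set of pairs $(Y,X)$ of finite complexes with $Y>X$ is r.e.
\end{lemma}
\begin{proof}
We claim that $Y>X$ if and only if there is a finite sequence $Y=Y_0\subset\dots\subset Y_k$ such that each $Y_{i+1}$ is the mapping cone of a map $\Sigma^{j_i}X\ra Y_i$, with $j_i\geq0$, and $Y\subset Y_k$ is null-homotopic.

Given such a sequence, any map from $Y$ to an $X$-null space extends over $Y_k$, so $Y>X$ by (\ref{eq:null}). For the converse, since $X$ is finite, $P_XY$ can be constructed by coning off all maps from the spaces $\Sigma^jX$ and repeating this countably many times. A null-homotopy of $Y\ra P_XY$ meets finitely many cones, and each of these is attached to $Y$ and finitely many earlier cones. This proves the claim.

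The attaching maps and the null-homotopy can be taken to be simplicial on iterated barycentric subdivisions, and such data can be enumerated.
\end{proof}

In type $1$ the two theorems above give a complete answer. We record this consequence for comparison with what follows.

\begin{proposition} \label{prop:typeone}
Let $X$ be a finite $p$-torsion complex of type $1$ whose first non-zero homology is in degree $r$. Let $Y$ be finite and simply connected. Then $Y>X$ if and only if $Y$ is $p$-torsion and $(r-1)$-connected. Moreover $Y\gg X$ if and only if, in addition, $H_rY$ is generated by the images of $H_rX$ under the maps $X\ra Y$. Both conditions are decidable.
\end{proposition}
\begin{proof}
Let $\T_r$ be the class of $(r-1)$-connected $p$-torsion spaces. The space $K(G,j)$ is $X$-null if $j<r$ or if $G$ is a $\Z[1/p]$-module. So simply connected $X$-acyclic spaces lie in $\T_r$, and likewise simply connected $\Sigma X$-acyclic spaces lie in $\T_{r+1}$.

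Let $Z$ be $\Sigma X$-null. By Theorem \ref{theorem:bou} it is null for the Moore space $S^{r+1}\cup_pe^{r+2}$. Hence $\pi_{r+1}Z$ has no $p$-torsion and the higher homotopy groups are uniquely $p$-divisible. By obstruction theory and (\ref{eq:null}), every space in $\T_{r+1}$ is $\Sigma X$-acyclic. The description of $\gg$ now follows from Theorem \ref{theorem:cha}, even for infinite $Y$.

In particular $K(\Z/p,r)\gg X$. If $Y\in\T_r$ is finite, then $K(\pi_rY,r)$ is $X$-acyclic by closure under fibrations. The $r$-connected cover of $Y$ lies in $\T_{r+1}$, so $Y>X$.

Finally, if $Y$ is finite and $p$-torsion, its Postnikov sections have computable Kan models with finitely many simplices in each degree (\cite{Bro}). One can then list the maps $X\ra Y$ up to homotopy, with their effect on $H_r$.
\end{proof}

\section{Cellularity and Acyclicity of Algebras} \label{section:algebras}

In this section we turn finitely presented algebras into finite complexes. We keep $n$, $W$ and $\Lambda$ from Section \ref{section:lie}. A finitely presented algebra always comes with a chosen presentation.

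\begin{theorem} \label{theorem:algebras}
There is an algorithm which assigns to each finitely presented $\F_p$-algebra $R$ a finite $p$-torsion complex $X(R)$, with $\Sigma X(R)$ equivalent to a wedge of copies of $\Sigma^2W$, such that:
\begin{enumerate}
\item If $R=0$, then $X(R)>\Sigma W$.
\item If $R\neq0$, there is a map $X(R)\ra Z$ which is non-zero on $\Lambda$, where $Z$ is $\Sigma T$-null for every connected $K(n)$-acyclic $T$.
\item If $R'$ is obtained from $R$ by adding relators, then $X(R')\gg W\vee X(R)$.
\item If there are homomorphisms $R_j\ra R$ for $1\leq j\leq k$, not necessarily unital, whose images span $R$, then $X(R)>W\vee X(R_1)\vee\dots\vee X(R_k)$.
\end{enumerate}
\end{theorem}

We postpone the proof and first draw two consequences. They use the standard fact that one cannot decide whether $R=0$. To see this, take a finitely presented group $H$ with unsolvable word problem. For $g\in H$ adjoin to $\F_p[H]$ two non-commuting variables subject to $y(g-1)y'=1$. If $g=1$ the result is zero. If $g\neq1$ it is non-zero, since $g-1$ acts with infinite rank on a free $\F_p[H]$-module of countably infinite rank, where the equation can then be solved by linear operators.

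\begin{corollary} \label{cor:dichotomy}
Let $X$ be a non-contractible finite $p$-torsion complex. There is an algorithm which decides, for finite simply connected $Y$, whether $Y\gg X$ if and only if $X$ has type $1$. If $X$ is a suspension, the same is true for the relation $Y>X$.
\end{corollary}
\begin{proof}
Type $1$ is covered by Proposition \ref{prop:typeone}. Let $X$ have type $n+1\geq2$, and choose $W$ with connectivity greater than the dimension of $X$. We show that $X(R)\gg X$ exactly when $R=0$.

If $R=0$, then $X(R)>\Sigma W>\Sigma X$ by Theorem \ref{theorem:bou}, so $X(R)\gg X$. If $R\neq0$, the space $Z$ in (2) is $\Sigma X$-null, so $X(R)$ is not $\Sigma X$-acyclic. Any map from a wedge of copies of $X$ to $X(R)$ is null-homotopic for dimensional reasons, and its cofiber has $X(R)$ as a retract. By Theorem \ref{theorem:cha}, $X(R)$ is not $X$-cellular. If $X$ is a suspension then $Z$ is $X$-null, so $X(R)$ is not even $X$-acyclic.
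\end{proof}

\begin{corollary} \label{cor:periodic}
Let $n\geq1$. For finite $p$-torsion complexes $Y$ it is undecidable whether the $v_n$-periodic homotopy groups of $Y$ vanish, and whether $K(n)_*\Omega Y=0$.
\end{corollary}
\begin{proof}
Let $Y=X(R)$. If $R=0$, then $P_{\Sigma W}Y$ is contractible. Nullification with respect to a finite $p$-torsion suspension of type $n+1$ preserves $v_n$-periodic homotopy groups (\cite[Section 11]{Bou}), so those of $Y$ vanish. Since $P_W\Omega Y\simeq\Omega P_{\Sigma W}Y$ (\cite[Chapter 3]{Far}), the space $\Omega Y$ is $W$-acyclic, hence $K(n)$-acyclic. If $R\neq0$, then by (2) we have $\Lambda(Y)\neq0$ and $\Omega Y\ra\Omega Z$ is essential. So $Z$ is not $\Sigma\Omega Y$-null, and $\Omega Y$ is not $K(n)$-acyclic.
\end{proof}

The proof of Theorem \ref{theorem:algebras} rests on three lemmas. The first realizes certain systems of equations by complexes.

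\begin{definition}
A \emph{system} $E$ is a finite set of variables $z_i$, $i\in I$, together with exactly one equation
\[
z_i=\sum[z_j,z_l]
\]
for each $i$. The sum runs over a finite list of pairs $(j,l)$ depending on $i$.
\end{definition}

Integer coefficients can be expressed by repetition and antisymmetry. A system has the zero solution in every Lie ring.

Given $E$, let $\iota_i\in\Lambda_1(\bigvee_I\Sigma V_1)$ be the inclusions of the summands. Define $X(E)$ as the cofiber of the map
\[
\varphi:\bigvee_I\Sigma V_2\ra\bigvee_I\Sigma V_1,\qquad\varphi_i=v\iota_i-\sum[\iota_j,\iota_l].
\]
The images of the $\iota_i$ form a solution $\iota$ of $E$ in $\Lambda(X(E))$. The map $\varphi$ is obtained by wedges, folds and composition from three fixed maps: $\Sigma v$, the pinch map of $\Sigma V_2$, and the bracket $\Sigma V_2\ra\Sigma V_1\vee\Sigma V_1$ of the two inclusions. Once simplicial approximations of these are chosen, a triangulated model of $X(E)$ can be computed from $E$. Note that $X(E)$ is $p$-torsion and has dimension at most $\dim W+1$.

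\begin{lemma} \label{lemma:systems}
Let $E$ be a system.
\begin{enumerate}
\item $\Sigma X(E)\simeq\bigvee_I\Sigma^2W$.
\item If $Z$ is $W$-null, every solution of $E$ in $\Lambda(Z)$ equals $g_*\iota$ for some map $g:X(E)\ra Z$.
\item If $Z$ is $\Sigma W$-null and $g:X(E)\ra Z$ satisfies $g_*\iota=0$, then $g$ is null-homotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
Suspension kills brackets, since $\Omega Y\ra\Omega^2\Sigma Y$ is a loop map with homotopy commutative target. So $\Sigma\varphi\simeq\bigvee_I\Sigma^2v$, which gives (1).

For (2), by Lemma \ref{lemma:periodic} the solution lifts to $\Lambda_1(Z)$ and the equations hold already in $\Lambda_2(Z)$. The resulting map $\bigvee_I\Sigma V_1\ra Z$ therefore extends over $X(E)$.

In (3), the restriction of $g$ to $\bigvee_I\Sigma V_1$ is null by Lemma \ref{lemma:periodic}. So $g$ factors through $X(E)\ra\bigvee_I\Sigma^2V_2$. By the same lemma every map $\bigvee_I\Sigma^2V_2\ra Z$ factors through $\Sigma\varphi$. Hence $g$ factors through two consecutive maps of a cofiber sequence.
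\end{proof}

We pass from rings to Lie rings by the Steinberg construction. For a ring $R$, let $\st(R)$ be the Lie ring generated by symbols $x_{ij}(a)$, where $a\in R$ and $i\neq j$ lie in $\{1,\dots,5\}$, subject to additivity in $a$ and
\begin{align}
[x_{ij}(a),x_{jk}(b)]&=x_{ik}(ab)&&(i,j,k\text{ distinct}),\label{eq:s1}\\
[x_{ij}(a),x_{kl}(b)]&=0&&(j\neq k,\ i\neq l).\label{eq:s2}
\end{align}
This is functorial for homomorphisms which need not preserve the unit. The next lemma is known for groups (\cite{KM}) and Lie algebras (\cite{ZZ}). We include a proof that fits our conventions.

\begin{lemma} \label{lemma:steinberg}
Let $R=\Z\langle t_1,\dots,t_s\rangle/(\rho_1,\dots,\rho_q)$. Then $\st(R)$ has the following finite presentation. The generators are the $x_{ij}(w)$ for monomials $w$ of length at most $2$. The relations are (\ref{eq:s1}) and (\ref{eq:s2}) for monomials of total length at most $2$, and $x_{ij}(\rho_1)=\dots=x_{ij}(\rho_q)=0$, written out in the generators by means of (\ref{eq:s1}) and additivity.
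\end{lemma}
\begin{proof}
First let $q=0$, and work in the Lie ring with the stated presentation. Suppose, for some $m\geq2$, that $x_{ij}(w)$ is defined for monomials of length at most $m$, and that (\ref{eq:s1}) and (\ref{eq:s2}) hold in total length at most $m$. For $w$ of length $m+1$ put $x_{ik}(w)=[x_{ij}(a),x_{jk}(b)]$, where $w=ab$ with $a,b\neq1$ and $j\neq i,k$.

This does not depend on the choices. If $w=abc$ with $a,b,c\neq1$ and $i,j,l,k$ are distinct, then $x_{ij}(a)$ commutes with $x_{lk}(c)$, so
\[
[x_{ij}(a),x_{jk}(bc)]=[x_{ij}(a),[x_{jl}(b),x_{lk}(c)]]=[x_{il}(ab),x_{lk}(c)].
\]
Thus two choices agree when they differ both in the factorization and in the middle index. There are at least two factorizations and three middle indices, so all choices agree.

Consider (\ref{eq:s2}) in total length $m+1$. By antisymmetry we may assume $a=a'a''$ with $a',a''\neq1$. Choose $h\notin\{i,j,k,l\}$. Then $x_{ij}(a)=[x_{ih}(a'),x_{hj}(a'')]$, and both entries commute with $x_{kl}(b)$ by induction.

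Relation (\ref{eq:s1}) in total length $m+1$ holds by definition unless $a$ or $b$ is $1$. If $b=1$, write $a=a'a''$ as before and choose $h\notin\{i,j,k\}$. Since $x_{ih}(a')$ commutes with $x_{jk}(1)$,
\[
[[x_{ih}(a'),x_{hj}(a'')],x_{jk}(1)]=[x_{ih}(a'),x_{hk}(a'')]=x_{ik}(a).
\]
The case $a=1$ is symmetric. This completes the induction, and extending additively settles the case $q=0$.

In any quotient of $\st(\Z\langle t_1,\dots,t_s\rangle)$, the elements $a$ with $x_{ij}(a)=0$ for all $i,j$ form a two-sided ideal, by (\ref{eq:s1}). The general case follows.
\end{proof}

We denote the generators in this presentation by $x_\alpha$. The presentation has many more relations than generators, so it is not a system. The next lemma is the main algebraic step.

\begin{lemma} \label{lemma:relations}
From a finitely presented ring $R$ one can compute a system $E(R)$, having the $x_\alpha$ among its variables, such that for every Lie ring $L$:
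\begin{enumerate}
\item Given a solution in $L$, let $L_0$ be the Lie subring generated by the values of the $x_\alpha$ and let $C$ be the center of $L_0$. Then these values define a homomorphism $\st(R)\ra L_0/C$. If this homomorphism is zero, the whole solution is zero.
\item If $C$ is a central subgroup of $L$ and $h:\st(R)\ra L/C$ is a homomorphism, there is a solution in $L$ in which the value of $x_\alpha$ lifts $h(x_\alpha)$.
\end{enumerate}
If $R'$ is obtained from $R$ by adding relators, then $E(R)$ is a subsystem of $E(R')$.
\end{lemma}
\begin{proof}
Since $x_{ij}(w)=[x_{ik}(w),x_{kj}(1)]$, we can choose for each $\alpha$ indices $\alpha'$ and $\alpha''$ such that
\begin{equation} \label{eq:x}
x_\alpha=[x_{\alpha'},x_{\alpha''}]
\end{equation}
holds in $\st(R)$. We take this as the equation for $x_\alpha$.

Let $r$ be a relator in the presentation of $\st(R)$. Using (\ref{eq:x}), write $r$ as a sum of iterated brackets of length at least two. Introduce an auxiliary variable for each bracket nested inside one of these, with the equation saying that it is the bracket of its two entries. Now $r$ is a sum of brackets of pairs of variables. For each index $\gamma$ introduce further variables $y_\beta=y_\beta^{r,\gamma}$, one for each index $\beta$, with the equations
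\begin{equation} \label{eq:y}
y_\beta=\delta_{\beta\gamma}\,r+\sum_{\alpha:\ \alpha'=\beta}[x_{\alpha''},y_\alpha]-\sum_{\alpha:\ \alpha''=\beta}[x_{\alpha'},y_\alpha].
\end{equation}
Doing this separately for each $r$ defines $E(R)$. The last assertion of the lemma is then clear.

Consider a solution. Bracket (\ref{eq:y}) with $x_\beta$ and sum over $\beta$. The Jacobi identity and (\ref{eq:x}) give
\begin{align*}
\sum_\beta[x_\beta,y_\beta]&=[x_\gamma,r]+\sum_\alpha\big([x_{\alpha'},[x_{\alpha''},y_\alpha]]-[x_{\alpha''},[x_{\alpha'},y_\alpha]]\big)\\
&=[x_\gamma,r]+\sum_\alpha[x_\alpha,y_\alpha].
\end{align*}
So $[x_\gamma,r]=0$ for all $\gamma$, that is $r\in C$. This gives the homomorphism in (1). If it is zero then all $x_\alpha$ lie in $C$, so they vanish by (\ref{eq:x}). The auxiliary variables then vanish by induction on length, and the $y_\beta$ vanish by (\ref{eq:y}).

For (2), let the value of $x_\alpha$ be the bracket of a lift of $h(x_{\alpha'})$ with a lift of $h(x_{\alpha''})$. It does not depend on the lifts, and it is itself a lift of $h(x_\alpha)$. Hence (\ref{eq:x}) holds. The values of the auxiliary variables are now determined, and each $r$ takes a central value. Therefore $y_\beta=\delta_{\beta\gamma}r$ solves (\ref{eq:y}).
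\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:algebras}]
Regard $R$ as a finitely presented ring by including the relator $p$, and put $X(R)=X(E(R))$. The statement about $\Sigma X(R)$ is Lemma \ref{lemma:systems}(1).

(1) If $R=0$ then $\st(R)=0$. By Lemma \ref{lemma:relations}(1), $E(R)$ has only the zero solution in every Lie ring. Apply Lemma \ref{lemma:systems}(3) and (\ref{eq:null}).

(2) Take $Z$ from Proposition \ref{prop:test}, with $B$ the algebra of $5\times5$ matrices over $R$. Send $x_{ij}(a)$ to the matrix with entry $a$ in position $(i,j)$ and zeros elsewhere. The composite $\st(R)\ra B\ra\Lambda(Z)$ is non-zero, because the identity matrix is a sum of products of off-diagonal matrix units. Lemma \ref{lemma:relations}(2), with $C=0$, gives a non-zero solution of $E(R)$ in $\Lambda(Z)$. Lemma \ref{lemma:systems}(2) gives the required map.

(3) The inclusion of systems induces a map $X(R)\ra X(R')$. Let $Y$ be its cofiber and consider a map from $Y$ to a $\Sigma W$-null space $Z$. In the resulting solution of $E(R')$ all the $x_\alpha$ vanish, so the solution is zero. By Lemma \ref{lemma:systems}(3) the composite $X(R')\ra Y\ra Z$ is null-homotopic. So $Y\ra Z$ factors through $\Sigma X(R)$, a wedge of copies of $\Sigma^2W$, and is null-homotopic as well. Thus $Y>\Sigma W$.

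Extend our map trivially to $W\vee X(R)\ra X(R')$. The cofiber $\Sigma W\vee Y$ is $\Sigma W$-acyclic, hence $\Sigma(W\vee X(R))$-acyclic, and Theorem \ref{theorem:cha} applies.

(4) Let $Z$ be null for $W$ and for every $X(R_j)$. By Lemma \ref{lemma:systems}(2), each $E(R_j)$ has only the zero solution in $\Lambda(Z)$. Take a solution of $E(R)$ in $\Lambda(Z)$, and let $h:\st(R)\ra L_0/C$ be the associated homomorphism. By Lemma \ref{lemma:relations}(2) the composite $\st(R_j)\ra\st(R)\ra L_0/C$ lifts to a solution of $E(R_j)$ in $L_0\subset\Lambda(Z)$. The composite is therefore zero. The images of the $\st(R_j)$ generate $\st(R)$, so $h=0$ and our solution is zero. By Lemma \ref{lemma:systems}(3) every map $X(R)\ra Z$ is null-homotopic, and (\ref{eq:null}) finishes the proof.
\end{proof}

\section{Cellularity and Acyclicity of Finite Complexes}

Theorem \ref{theorem:algebras} produces many relations between finite complexes, but it only detects the failure of relations such as $X(R)>W$. In this section we construct families in which every acyclic relation is determined. As before $p$ is any prime, $n\geq1$, and $W$ is the complex of type $n+1$ from Section \ref{section:lie}.

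\begin{theorem} \label{theorem:main}
Let $S\subset2^{\N}$ be a non-empty effectively closed set. There is an algorithm which assigns to each clopen set $U\subset2^{\N}$ a finite $p$-torsion complex $X_U$ such that:
\begin{enumerate}
\item $X_\emptyset=W$, and $\Sigma X_U$ is equivalent to the wedge of $\Sigma W$ and finitely many copies of $\Sigma^2W$.
\item If $U\subset U'$, or if $U\cap S=\emptyset$, then $X_U\gg X_{U'}$.
\item $X_U>X_{U'}$ if and only if $U\cap S\subset U'$.
\end{enumerate}
\end{theorem}

By (1), all the $X_U$ have the type and the connectivity of $W$, and $\C(\Sigma X_U)=\C(\Sigma W)$. So the differences between these classes disappear after one suspension. We begin with two consequences.

\begin{corollary} \label{cor:posets}
For every countable partially ordered set $P$ there are finite $p$-torsion complexes $X_a$, $a\in P$, of type $n+1$ such that
\[
X_a\gg X_b\iff X_a>X_b\iff a\geq b.
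\]
\end{corollary}
\begin{proof}
The sets $\{c\in P\mid c\geq a\}$ generate a countable Boolean algebra. Every non-trivial countable Boolean algebra embeds in the algebra of clopen subsets of $2^{\N}$. So there are clopen sets $U_a$ with $U_a\subset U_b$ exactly when $a\geq b$. Apply the theorem with $S=2^{\N}$.
\end{proof}

\begin{corollary} \label{cor:universal}
For every r.e.\ preorder $\succeq$ on $\N$ there is a computable sequence of finite $p$-torsion complexes $X_i$ of type $n+1$ such that $X_i>X_j$ if and only if $i\succeq j$.
\end{corollary}
\begin{proof}
Let $S$ consist of the sequences $\xi$ with $\xi_i\leq\xi_j$ whenever $i\succeq j$. It is non-empty and effectively closed. Let $U_i=\{\xi\mid\xi_i=1\}$. If $i\succeq j$ then $U_i\cap S\subset U_j$. The converse holds because $U_i\cap S$ contains the characteristic function of $\{k\mid i\succeq k\}$. Put $X_i=X_{U_i}$.
\end{proof}

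Together with Lemma \ref{lemma:re}, this says that $>$ is a universal r.e.\ preorder. For instance, one can compute from each finite group presentation a finite simply connected complex, in such a way that two groups are isomorphic exactly when their complexes generate the same acyclic class.

For the proof of Theorem \ref{theorem:main} we need a single algebra which represents all the sets $S_m$ at once. We use the following refinement of Higman's embedding theorem, due to Ould Houcine (\cite{OH}): a finitely generated recursively presented group $G$ embeds in a finitely presented group whose center is the center of $G$.

\begin{lemma} \label{lemma:idempotents}
There is a finitely presented $\F_p$-algebra $Q$ with central idempotents $e_{m,U}$, computable from $m\in\N$ and the clopen set $U$, such that $U\mapsto e_{m,U}$ is a homomorphism of Boolean algebras and, whenever $S_m\neq\emptyset$,
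\[
e_{m,U}=0\iff U\cap S_m=\emptyset.
\]
\end{lemma}
\begin{proof}
Call a word $\sigma$ \emph{$m$-dead} if $[\sigma]\cap S_m=\emptyset$. By compactness this is an r.e.\ condition on $(m,\sigma)$. For each pair $(m,\sigma)$, search until one of $\sigma0$ and $\sigma1$ is found to be $m$-dead. If the first one found is $\sigma\epsilon$, put $(m,\sigma)$ in $J_\epsilon$. This defines disjoint r.e.\ sets $J_0$ and $J_1$. We identify the pairs $(m,\sigma)$ computably with the positive integers.

We use a group of the kind introduced by P.~Hall (\cite{Hal}). Choose a prime $\ell\neq p$. Let $B$ and $C$ be $\F_\ell$-vector spaces with bases $\{a_i\}_{i\in\Z}$ and $\{c_k\}_{k\geq0}$. Define a bilinear map $\beta:B\times B\ra C$ by $\beta(a_i,a_j)=c_{j-i-1}$ if $j>i$, and $\beta(a_i,a_j)=0$ otherwise. Give $B\times C$ the group law
\[
(b,c)(b',c')=(b+b',\,c+c'+\beta(b,b')),
\]
and let $G_0$ be the semidirect product with $\Z$, which shifts the $a_i$ and fixes $C$. The subgroup $C$ is central, and $c_k$ is the commutator of $a_0$ and $a_{k+1}$. So $G_0$ is generated by two elements. By its explicit description it has solvable word problem.

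Let $G$ be the quotient of $G_0$ by the relations $c_k=c_0$ for $k\in J_0$ and $c_k=1$ for $k\in J_1$. It is recursively presented. Call $k\geq1$ \emph{free} if $k\notin J_0\cup J_1$. The image of $C$ in $G$ has a basis consisting of $c_0$ and the $c_k$ with $k$ free. Embed $G$ in a finitely presented group $H$ in which this image is still central, and put
\[
s_k=\ell^{-1}(1+c_k+\dots+c_k^{\ell-1})\in\F_p[H],\qquad Q=\F_p[H]/(s_0).
\]
The $s_k$ are central idempotents, computable from $k$. In $Q$ we have $s_k=\epsilon$ for $k\in J_\epsilon$. A product of factors $s_k$ or $1-s_k$ with distinct free indices is non-zero in $Q$, since its product with $1-s_0$ is non-zero in the group algebra of the image of $C$.

Put $e_{m,\sigma}=1$ for the empty word, and inductively
\[
e_{m,\sigma0}=e_{m,\sigma}\,s_{(m,\sigma)},\qquad e_{m,\sigma1}=e_{m,\sigma}\,(1-s_{(m,\sigma)}).
\]
The assignment $[\sigma]\mapsto e_{m,\sigma}$ extends to a Boolean homomorphism $U\mapsto e_{m,U}$. It is enough to check the stated equivalence for cylinders.

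Assume $S_m\neq\emptyset$. If $\sigma$ is $m$-dead, its shortest $m$-dead initial segment has the form $\tau\epsilon$. The other one-letter extension of $\tau$ is not $m$-dead, so $(m,\tau)\in J_\epsilon$. Hence $e_{m,\tau\epsilon}=0$ and $e_{m,\sigma}=0$. If $\sigma$ is not $m$-dead, then $(m,\tau)\notin J_\epsilon$ for every initial segment $\tau\epsilon$ of $\sigma$. Each factor of $e_{m,\sigma}$ then equals $1$ or has a free index, so $e_{m,\sigma}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We construct a family $X_{m,U}$ for every index $m$, and then use the recursion theorem to select a good index for $S$.

Let $R_{m,\sigma}$ be obtained from $Q$ by adding the relators $1-e_{m,\tau}$ for all initial segments $\tau$ of $\sigma$, including $\sigma$. As an algebra it is $Q/(1-e_{m,\sigma})\cong Qe_{m,\sigma}$. Define
\[
X_{m,U}=W\vee\bigvee_\sigma X(R_{m,\sigma}),
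\]
where $[\sigma]$ runs over the maximal cylinders of $U$. This complex is computable from $m$ and $U$, and it satisfies (1). We claim that if $S_m\neq\emptyset$, then:
\begin{itemize}
\item[(a)] $U\subset U'$ implies $X_{m,U}\gg X_{m,U'}$;
\item[(b)] $U\cap S_m=\emptyset$ implies $X_{m,U}\gg W$;
\item[(c)] $U\cap S_m\neq\emptyset$ implies that $X_{m,U}$ is not $W$-acyclic;
\item[(d)] $U\cap S_m\subset U'$ implies $X_{m,U}>X_{m,U'}$.
\end{itemize}

In (a), each maximal cylinder $[\sigma]$ of $U$ lies in a maximal cylinder $[\tau]$ of $U'$. By Theorem \ref{theorem:algebras}(3) we have $X(R_{m,\sigma})\gg W\vee X(R_{m,\tau})$, and the latter is a retract of $X_{m,U'}$. In (b), all the algebras involved are zero, so Theorems \ref{theorem:algebras}(1) and \ref{theorem:cha} apply. In (c) one of them is non-zero, and Theorem \ref{theorem:algebras}(2) gives an essential map to a $W$-null space.

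For (d), let $[\sigma]$ be a maximal cylinder of $U$ and let $[\tau_1],\dots,[\tau_k]$ be those of $U'$. The set $[\sigma]\setminus U'$ misses $S_m$, so $e_{m,\sigma}=\sum_je_{m,\sigma}e_{m,\tau_j}$. Since the idempotents are central, multiplication by $e_{m,\sigma}$ defines homomorphisms $Qe_{m,\tau_j}\ra Qe_{m,\sigma}$, and their images span. Now apply Theorem \ref{theorem:algebras}(4). This proves the claim.

It remains to find $m$ with $S_m=S$ for which the converse of (d) holds. Write $S$ as the intersection of a computable sequence of clopen sets $O_0\supset O_1\supset\cdots$. By Lemma \ref{lemma:re} we can enumerate, uniformly in $m$, the pairs $(U,U')$ with $X_{m,U}>X_{m,U'}$. Given $m$, consider the following program. At stage $t=0,1,\dots$ it examines the pairs produced in the first $t$ steps of this enumeration.
\begin{itemize}
\item If all of them satisfy $U\cap O_t\subset U'$, it outputs $O_t$ and goes on to the next stage.
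\item Otherwise it is \emph{interrupted}. It takes the first pair with $U\cap O_t\not\subset U'$ and outputs the non-empty set $(U\cap O_t)\setminus U'$ at this and all later stages.
\end{itemize}
The outputs form a decreasing sequence of clopen sets. Their intersection is $S_{g(m)}$ for a computable function $g$. By the recursion theorem we can choose $m$ with $S_m=S_{g(m)}$.

Suppose that for this $m$ the program is interrupted at stage $t$ by the pair $(U,U')$. Then $S_m=(U\cap O_t)\setminus U'$. This set is non-empty, it meets $U$ and it misses $U'$. Since the pair was enumerated, (b) gives
\[
X_{m,U}>X_{m,U'}\gg W.
\]
This contradicts (c). So the program is never interrupted, and $S_m=\bigcap_tO_t=S$.

Put $X_U=X_{m,U}$. Statement (2) follows from (a) and (b), as $W$ is a retract of $X_{U'}$. One implication in (3) is (d). Conversely, if $X_U>X_{U'}$, then the pair $(U,U')$ is examined at some stage $t$. There is no interruption, so $U\cap S\subset U\cap O_t\subset U'$.
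\end{proof}

\end{document}
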